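\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pt}{\partial_t}
\newcommand{\pr}{\partial_r}
\newcommand{\Lb}{\underline{L}}
\newcommand{\tq}{\tilde q}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\parindent=0pt

\title[Large radial solutions of 2D DKG systems]{Scattering of large radial solutions for the 2D Dirac--Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

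\begin{abstract}
We study the two-dimensional Dirac--Klein-Gordon system with a massless spinor and a massive scalar field, for radial data of arbitrary size. We prove two results: 1) a smooth, mildly localized solution scatters in the energy space if and only if the energy of its scalar field stays bounded; 2) for the Dirac equation with Yukawa potential, obtained by dropping the time derivatives from the scalar equation, every smooth radial solution scatters. The main tool is a Morawetz estimate for the Dirac equation with a large time-dependent potential. Its weight is a Lorentzian version of the Agmon distance.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
The Dirac--Klein-Gordon system couples a spinor $\psi$ with values in $\mathbb C^2$ to a real scalar field $v$. With a massless spinor, a massive scalar and two space dimensions, it reads
\begin{equation}\label{DKG}
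-i\gamma^\nu\partial_\nu\psi=v\psi,\qquad \pt^2v-\Delta v+v=\psi^*\gamma^0\psi,\qquad (t,x)\in[0,\infty)\times\R^2,
\end{equation}
with data $(\psi,v,\pt v)_{|t=0}=(\psi_0,v_0,v_1)$ and
\[
\gamma^0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\gamma^1=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\gamma^2=\begin{pmatrix}0&-i\\-i&0\end{pmatrix}.
\]
Gr\"unrock and Pecher \cite{GP} proved that all data in $H^s\times H^{s+1/2}\times H^{s-1/2}$, $s\ge0$, give a unique global solution, continuous in that space. In particular, data in $H^\infty=\bigcap_sH^s$ give global smooth solutions. Dong--Wyatt \cite{DW} and Dong--Li--Ma--Yuan \cite{DLMY} showed that small localized solutions scatter. This paper concerns the long-time behavior of large solutions.

\smallskip
In polar coordinates $(r,\vartheta)$, we call the fields \emph{radial} if
\[
\psi=\big(\psi_1(r),\,e^{i\vartheta}\psi_2(r)\big),\qquad v=v(r).
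\]
The flow preserves this class. The energy space is $\mathcal X=H^{1/2}\times H^1\times L^2$.

\begin{theorem}\label{thm:main}
Let $(\psi_0,v_0,v_1)\in H^\infty$ be radial, with $\langle x\rangle^\sigma\psi_0\in L^2$ for some $\sigma>0$. For the solution of \eqref{DKG}, the following are equivalent.
\begin{enumerate}
\item $\sup_{t\ge0}\|(v,\pt v)(t)\|_{H^1\times L^2}<\infty$.
\item $\sup_{t\ge0}\|\psi(t)\|_{H^{1/2}}<\infty$.
\item There are $\delta>0$ and a solution $(\psi_\ell,v_\ell)$ of the free system such that
\[
\|(\psi,v,\pt v)(t)-(\psi_\ell,v_\ell,\pt v_\ell)(t)\|_{\mathcal X}\lesssim\langle t\rangle^{-\delta}.
\]
\end{enumerate}
Without the assumption $\langle x\rangle^\sigma\psi_0\in L^2$, condition \emph{(i)} still implies that $\psi$ scatters in $L^2$.
\end{theorem}

When the scalar field responds instantaneously, no a priori bound is needed.

\begin{theorem}\label{thm:Hartree}
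Let $\lambda\in\R$ and let $\psi_0\in H^\infty$ be radial. The solution of
\begin{equation}\label{Hartree}
-i\gamma^\nu\partial_\nu\psi=v\psi,\qquad v=\lambda(1-\Delta)^{-1}(\psi^*\gamma^0\psi),\qquad \psi(0)=\psi_0,
\end{equation}
is global and scatters in $L^2$ to a solution of the free Dirac equation.
\end{theorem}

\begin{remark}
There are no radial solitons or breathers of \eqref{DKG}, whatever their size. Indeed, suppose a radial $H^\infty$ solution has a relatively compact orbit in $\mathcal X$. Then $\psi$ scatters, so it tends weakly to zero, and hence $\psi=0$. Thus $v$ is a free wave with compact orbit, and $v=0$.
\end{remark}

\begin{remark}
We do not prove that (i) holds for all data, and we know of no radial solution that violates it. The conserved energy is indefinite. Theorem \ref{thm:main} shows that the only alternative to scattering is an unbounded exchange of energy between the two fields. We also do not recover the pointwise decay rates of \cite{DLMY}.
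\end{remark}

\begin{remark}
The symmetry $(\psi,v)\mapsto(\gamma^0\gamma^1\psi,-v)(t,x_1,-x_2)$ gives the same results for spinors $(e^{-i\vartheta}\psi_1,\psi_2)$. Higher angular momenta are not covered, for the reason given in \S\ref{S:diff}.
\end{remark}

\subsection{References}
For small data, besides \cite{DW,DLMY}, see Zhang \cite{Zhang} for \eqref{DKG} and Bejenaru--Borges \cite{BB} for the massive non-resonant case.

\smallskip
The large data scattering results known to us rely on special data or on a dispersive assumption. Chadam and Glassey \cite{CG} found data for which $\psi^*\gamma^0\psi$ vanishes identically. Cai--Dong--Li--Zhao \cite{CDLZ} treat a large scalar field and a small spinor in three dimensions. A class of large data in two dimensions is the subject of \cite{Large}, which we know only by its title. The closest earlier result is due to Candy and Herr \cite{CH}, who prove scattering in three dimensions when a spacetime norm of the solution is bounded. Condition (i) involves no decay and would be satisfied by a soliton. In this respect Theorem \ref{thm:main} resembles the results on bounded radial solutions of wave equations in \cite{KM,DKM}.

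\smallskip
For Dirac equations with Yukawa potential, see \cite{GS} for large data global existence, \cite{CL} for small data scattering, and \cite{CHL} for scattering under a dispersive bound or a Majorana condition. Large solutions of the cubic Dirac equation are studied in \cite{CHN}. Herr--Maul\'en--Mu\~noz \cite{HMM} use virial identities to prove local decay of small equivariant solutions, for all angular momenta except the two treated here.

\subsection{Major difficulties}\label{S:diff}
First, the spinor sees a potential which is large, depends on time, and is not known to decay. Neither perturbation theory nor spectral theory applies. The usual Morawetz identity has no sign, because the Dirac energy has none.

\smallskip
Second, the free equation has the static solution $(0,e^{i\vartheta}/r)$ on $r>0$. It carries no radiation, and at infinity it fails to be in $L^2$ only by a logarithm. Any argument against trapping must detect this logarithm. For higher angular momenta the static solution is square integrable at infinity, and our argument fails.

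\smallskip
Third, Klein-Gordon waves of low spatial frequency move slowly and resonate with Dirac waves of time frequency $\pm\frac12$. They can reflect the spinor many times, and this has to be controlled to prove that $v$ scatters.

\subsection{Key points of the proof}
The outgoing and incoming parts $a,b$ of the spinor solve a one-dimensional system with coefficient $\mu=\frac1{2r}+iv$. The charge density $\rho=|a|^2+|b|^2$ and the current $j=|a|^2-|b|^2$ satisfy
\[
\pt j+\pr\rho\ge-2|\mu|\sqrt{\rho^2-j^2}.
\]
We absorb the right side with the weight $e^{-d}$, where $d$ is the maximal length of outward spacelike curves in the metric $4|\mu|^2(dr^2-dt^2)$. This is a spacetime analogue of Agmon's weight \cite{Agmon}, and it plays the role of Alinhac's ghost weight \cite{Alinhac}. The main observation is that a potential of bounded energy increases these lengths only by an additive constant. The resulting estimate gives
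\[
\int_1^\infty\frac{1}{t\log(t+3)}\int_0^{t/2}\rho\,dr\,dt<\infty .
\]
Since $1/(t\log t)$ is not integrable, this is just enough to force all the charge to radiate.

\smallskip
For the scalar field, an argument of Enss type \cite{Enss,Tao} shows that only slow waves can remain in $r\ll t$. They oscillate in time, so a phase change removes their effect on the low frequencies of the spinor. Their effect on the high frequencies is bounded by the weight $e^{-d}$. This gives local decay with an arbitrarily small loss, then polynomial decay of the interior charge, and finally $\psi^*\gamma^0\psi\in L^1_tL^2_x$. The division into high and low frequencies follows a familiar scheme, see \cite{MST}. Our auxiliary function $H$ is related to the wave potential used in \cite{Bou,DLMY}.

\subsection{Outline of the paper}
Section \ref{S:pre} contains the radial reduction, the estimates for the scalar field and the Morawetz estimate. In \S\ref{S:rad} we prove scattering for the spinor and Theorem \ref{thm:Hartree}. Sections \ref{S:int}--\ref{S:LE} establish local decay, and \S\ref{S:end} completes the proof of Theorem \ref{thm:main}.

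\section{Preliminaries}\label{S:pre}

\subsection{Notation and conventions}
The operator $\D=\gamma^0\gamma^1\partial_1+\gamma^0\gamma^2\partial_2$ is skew-adjoint and anticommutes with $\gamma^0$. Given a real radial $v\in C^\infty([0,\infty);H^\infty)$, the Dirac equation is
\begin{equation}\label{lin}
\pt\phi+\D\phi=iv\gamma^0\phi.
\end{equation}
Its flow is unitary on $L^2$. Solutions of \eqref{lin} are understood to be radial and in $H^\infty$. We write $f=\psi^*\gamma^0\psi$. Norms with subscript $x$ are taken on $\R^2$; integrals in $dr$ carry no factor $r$ unless it is written. Implicit constants may depend on $v$ and, in Section \ref{S:proof}, on $\psi$.

For $\phi=(\phi_1,e^{i\vartheta}\phi_2)$, set $F=\sqrt r\phi_1$ and $G=\sqrt r\phi_2$. Then \eqref{lin} becomes
\begin{equation}\label{FG}
\pt F+r^{-1/2}\pr(\sqrt rG)=ivF,\qquad \pt G+\sqrt r\,\pr(r^{-1/2}F)=-ivG.
\end{equation}
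With $a=(F+G)/\sqrt2$, $b=(F-G)/\sqrt2$, $L=\pt+\pr$ and $\Lb=\pt-\pr$, this is
\begin{equation}\label{ab}
La=\mu b,\qquad \Lb b=-\bar\mu a,\qquad \mu=\frac1{2r}+iv.
\end{equation}
The densities $\rho=|a|^2+|b|^2=r|\phi|^2$ and $j=|a|^2-|b|^2$ satisfy
\begin{equation}\label{rhoj}
\pt\rho+\pr j=0,\qquad \pt j+\pr\rho=4\,\mathrm{Re}(\mu\bar ab).
\end{equation}
For two solutions we have
\begin{equation}\label{null}
\phi^*\gamma^0\psi=r^{-1}(\bar a_\phi b_\psi+\bar b_\phi a_\psi).
\end{equation}

A \emph{curve} is a graph $t=\tau(r)$ with $\tau$ $1$-Lipschitz. We put $v_\tau(r)=v(\tau(r),r)$ and $\mu_\tau(r)=\mu(\tau(r),r)$, where $v$ is extended evenly to $t<0$. In $t\ge0$, the charge flux through a piece of a curve is
\[
\int(\rho-\tau'j)\,dr=\int\big((1-\tau')|a|^2+(1+\tau')|b|^2\big)dr.
\]
It equals $2\int|b|^2dr$ on outgoing null segments and $2\int|a|^2dr$ on incoming ones. By \eqref{rhoj}, it is at most the charge on any part of a time slice whose domain of dependence contains the piece. For $u\ge0$ set
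\[
Q=\int_0^\infty\rho\,dr,\qquad p(u)=\int_u^\infty\rho(0,r)\,dr,\qquad q(u)=\sup_{t\ge u}\int_0^{t-u}\rho(t,r)\,dr.
\]
Thus every flux is at most $Q$. Fluxes in $\{t-r\le-u\}$ are at most $p(u)$, and fluxes in $\{t-r\ge u\}$ are at most $q(u)$. The function $q$ is nonincreasing, and for $t\ge u$,
\begin{equation}\label{qid}
q(u)=\int_0^{t-u}\rho(t,r)\,dr+2\int_{t-u}^\infty|b(u+r,r)|^2dr.
\end{equation}

Suppose a region $\Omega$ is filled by outgoing segments $I_u\subset\{t-r=u\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ray}
\Big\|\int_{I_u}|\mu b|\,dr\Big\|_{L^2(du)}\lesssim\|\mu\|_{L^2(\Omega)}\sup_u\|b\|_{L^2(I_u)}.
\end{equation}
The same holds for incoming segments with $a$ in place of $b$.

\subsection{Preliminary estimates}
In this subsection we assume
\begin{equation}\label{V1}
\sup_{t\ge0}\big(\|v(t)\|_{L^2_x}+\|r^{1/4}v(t)\|_{L^\infty_x}\big)<\infty.\tag{V1}
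\end{equation}
The first lemma is a radial form of the null estimate for the one-dimensional system, compare \cite{Bou}.

\begin{lemma}\label{L:bil}
Let $0<r_1<r_2\le\infty$, and let
\[
\Delta=\{0\le\pm(t-t_0)\le\min(h,\,r-r_1,\,r_2-r)\}\subset\{t\ge0\}.
\]
For a solution $\phi$ of \eqref{lin}, put $m_\phi=\int_{r_1}^{r_2}\rho(t_0,r)\,dr$, and let $\beta_\phi\le m_\phi$ be the supremum of $\int|b|^2dr$ over outgoing segments in $\Delta$. Then any two solutions satisfy
\[
\int\|\one_\Delta\,\phi^*\gamma^0\psi\|_{L^2_x}dt\lesssim\Big(1+\frac h{r_1}\Big)\Big(\sqrt{m_\phi\beta_\psi}+\sqrt{m_\psi\beta_\phi}\Big).
\]
\end{lemma}

\begin{proof}
Let $a^*(u)$ be the supremum of $|a_\phi|$ on $\Delta\cap\{t-r=u\}$. Each of these segments meets the base $t=t_0$, and $\|\mu\|^2_{L^2(\Delta)}\lesssim h/r_1$. By \eqref{ab} and \eqref{ray}, $\|a^*\|_{L^2}^2\lesssim(1+h/r_1)m_\phi$. Also $\|a_\phi b_\psi\|^2_{L^2(\Delta)}\le\|a^*\|_{L^2}^2\beta_\psi$. By \eqref{null}, the integral to be estimated is $\lesssim(h/r_1)^{1/2}(\|a_\phi b_\psi\|_{L^2(\Delta)}+\|a_\psi b_\phi\|_{L^2(\Delta)})$.
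\end{proof}

The bound $\int_{|x|<R}|\widehat{g\,dS}|^2\lesssim R\|g\|^2_{L^2(dS)}$ of \cite{AH} holds for the unit circle and, by scaling, uniformly for all circles. Plancherel's theorem in $t$ turns it into
\begin{equation}\label{freeLE}
\int_\R\int_{|x|<R}|e^{-t\D}g|^2dx\,dt\lesssim R\|g\|_{L^2_x}^2,\qquad R>0.
\end{equation}

\begin{lemma}
For $t\ge0$ and $R>0$, every solution of \eqref{lin} satisfies
\begin{equation}\label{shortLE}
\int_t^{t+1}\int_0^R\rho\,dr\,ds\lesssim RQ.
\end{equation}
\end{lemma}

\begin{proof}
On an interval $I$ with $|I|\le1$, put
\[
\|\phi\|_X=\sup_RR^{-1/2}\|\phi\|_{L^2(I\times\{|x|<R\})}+\|r^{-1/4}\phi\|_{L^2(I\times\R^2)}.
\]
By \eqref{freeLE} and dyadic summation, this norm is controlled for free solutions. Duhamel's formula and \eqref{V1} give $\|\phi\|_X\lesssim Q^{1/2}+\|v\phi\|_{L^1_tL^2_x}\lesssim Q^{1/2}+|I|^{1/2}\|\phi\|_X$. Take $|I|$ small and add up.
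\end{proof}

\subsection{Estimates for the scalar field}

\begin{definition}
The potential $v$ is \emph{tame} if it satisfies \eqref{V1} and, uniformly over curves $\tau\ge0$, $R>0$ and $t_0\ge0$,
\begin{align}
\int_R^{2R}v_\tau^2\,r\,dr&\lesssim1,\tag{V2}\label{V2}\\
\int_{\{r:\,|\tau(r)-t_0|\le(1-c)r\}}v_\tau^2\,r\,dr&\lesssim_c1\qquad\text{for each }c\in(0,1).\tag{V3}\label{V3}
\end{align}
\end{definition}

No smallness and no time decay are required. Applying \eqref{V2} to outgoing rays, we see that a tame potential satisfies
\begin{equation}\label{strip}
\iint_{|t-r|\le U,\ r\ge R}|\mu|^2dr\,dt\lesssim U/R.
\end{equation}

\begin{lemma}\label{L:flux}
Let $(\psi,v)$ be a radial $H^\infty$ solution of \eqref{DKG} satisfying \emph{(i)}, and put $\mathfrak e=\frac r2(v_t^2+v_r^2+v^2)$. Suppose the graph of $\tau\ge0$ over an interval $J$ lies in the diamond $|t-t_0|\le\min(r-r_1,r_2-r)$. Then
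\begin{equation}\label{vflux}
\int_Jv_\tau^2\,r\,dr\lesssim\int_{r_1}^{r_2}\mathfrak e(t_0,r)\,dr+\frac{r_2}{r_1}\int_{r_1}^{r_2}\rho_\psi(t_0,r)\,dr.
\end{equation}
Moreover, $v$ is tame.
\end{lemma}

\begin{proof}
The radial Sobolev inequality gives \eqref{V1}. Extend $\tau$ to a nonnegative curve in the diamond joining its two lateral corners. Integrate the identity
\[
\pt\mathfrak e-\pr(rv_tv_r)=rv_tf
\]
between $t=t_0$ and each of the curves $\max(\tau,t_0)$, $\min(\tau,t_0)$. The flux density is $\mathfrak e+\tau'rv_tv_r\ge\frac r2v^2$. The source is bounded by (i) and Lemma \ref{L:bil}. This proves \eqref{vflux}.

For \eqref{V2}, take $t_0=\tau(R)$, $r_1=R$ and $r_2=3R$. For \eqref{V3}, note that $r-|\tau(r)-t_0|$ is nondecreasing. So the points of $[R,2R]$ where it is at least $cR$ form an interval, over which the graph lies in the diamond with $r_1=cR$, $r_2=4R$. Sum \eqref{vflux} over dyadic $R$.
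\end{proof}

\begin{lemma}\label{L:Yuk}
For radial $\psi_0\in H^\infty$, the solution of \eqref{Hartree} is global and smooth, and its potential is tame.
\end{lemma}

\begin{proof}
For $s\ge1$ the nonlinearity is locally Lipschitz on $H^s$, with $\|v\psi\|_{H^s}\lesssim\|\psi\|_{H^1}^2\|\psi\|_{H^s}$. By charge conservation and the Gagliardo--Nirenberg inequality,
\[
\tfrac d{dt}\|\nabla\psi\|_{L^2_x}\lesssim\|\nabla v\|_{L^4_x}\|\psi\|_{L^4_x}\lesssim\|\psi\|^2_{L^{8/3}_x}\|\psi\|_{L^4_x}\lesssim Q\|\nabla\psi\|_{L^2_x}.
\]
Hence the solution is global.

We have $\|v\|_{L^2_x}\lesssim\|f\|_{L^1_x}\lesssim Q$ and
\[
|v(t,r)|\lesssim\int_0^\infty I_0(\min(r,s))K_0(\max(r,s))\,|ab|(t,s)\,ds.
\]
The Bessel kernel is $O(\log(2/r))$ for $r\le1$ and $O(r^{-1}e^{-|r-s|/2})$ for $r\ge1$. This gives \eqref{V1}. For a curve $\tau\ge0$ put $A(r)=\int_{-r}^\infty e^{-|h|/2}|a(\tau(r),r+h)|^2dh$, and define $B$ likewise with $b$. For $r\ge1$,
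\[
v_\tau^2\,r\lesssim AB\le Q\min(A,B)\le Q\big((1-\tau')A+(1+\tau')B\big).
\]
Integrate in $r$. For each $h$ we obtain the charge flux through a translate of the curve, which is at most $Q$. Thus $\int_0^\infty v_\tau^2r\,dr\lesssim1$, and \eqref{V2} and \eqref{V3} follow.
\end{proof}

\subsection{Estimates for the Dirac spinor}
We first construct the weight.

\begin{lemma}\label{L:weight}
Let $V\ge0$ be Lipschitz with compact support in $\R\times(0,\infty)$. Define
\[
d(t,r)=\sup_{\tau(r)=t}\int_r^\infty2V(\tau(s),s)\sqrt{1-\tau'(s)^2}\,ds,\qquad w=e^{-d},
\]
the supremum being over curves. Then $w$ is Lipschitz, and at almost every point
\begin{equation}\label{eik}
(|a|^2-|b|^2)\,\pt w+(|a|^2+|b|^2)\,\pr w\ge4Vw|a||b|\qquad\text{for all }a,b\in\mathbb C.
\end{equation}
\end{lemma}

\begin{proof}
Translating curves in time shows that $d$ is Lipschitz in $t$. It is Lipschitz in $r$ because
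\[
d(t,r+h)\le d(t,r)\le2h\|V\|_\infty+\sup_{|t'-t|\le h}d(t',r+h).
\]
For $|\nu|\le1$, curves that start with a segment of slope $\nu$ give
\[
d(t,r)\ge2h\sqrt{1-\nu^2}\,V(t,r)+o(h)+d(t+\nu h,r+h).
\]
Hence $-\pr d-\nu\pt d\ge2V\sqrt{1-\nu^2}$ wherever $d$ is differentiable. Take $\nu=(|a|^2-|b|^2)/(|a|^2+|b|^2)$.
\end{proof}

From now on $v$ is tame. The \emph{length} of a curve over an interval $J$ is
\[
\mathcal L(J)=\int_J2|\mu_\tau|\sqrt{1-\tau'^2}\,dr.
\]
By \eqref{V2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{piece}
\mathcal L(J)\le C_0\Big(\frac1R\int_J(1-|\tau'|)\,dr\Big)^{1/2}\le C_0\qquad\text{if }J\subset[R,2R].
\end{equation}
The coefficient $1$ in front of the logarithm in the next lemma is essential.

\begin{lemma}\label{L:length}
Every curve satisfies $\mathcal L([r_0,r_1])\le\log(r_1/r_0)+C$.
\end{lemma}

\begin{proof}
Replacing $\tau$ by $|\tau|$ and enlarging $r_1$, we may assume $\tau\ge0$ and $r_1=2^nr_0$. The function
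\[
Y(r)=r-r_0-|\tau(r)-\tau(r_0)|
\]
vanishes at $r_0$ and satisfies $Y'\ge1-|\tau'|\ge0$. Fix $c_1\in(0,1)$ and $k\in\mathbb N$ with $C_0\sqrt{c_1}\le\frac12\log2$ and $C_0\le\frac k2\log2$. Put $c_2=2^{-k}c_1$. We sort the $n$ pieces $[R,2R]$, $R=2^ir_0$, into three types.

\emph{Type 1: $Y(2R)\le c_1R$.} By \eqref{piece}, the length is at most $\frac12\log2$.

\emph{Type 2: $Y(2R)>c_1R$ and $Y(R)\ge c_2R$.} On such a piece $|\tau(r)-\tau(r_0)|\le(1-c_2/2)r$. Since $2|\mu|\le r^{-1}+2rv^2$, the length is at most $\log2+2\int_R^{2R}v_\tau^2r\,dr$. By \eqref{V3}, the sum of these integrals is bounded.

\emph{Type 3: $Y(2R)>c_1R$ and $Y(R)<c_2R$.} The length is at most $C_0$. The $k$ preceding pieces are of type 1, as far as they exist, because $Y(2R')\le Y(R)<c_1R'$ for $2^{-k}R\le R'\le R/2$. Therefore, with at most one exception, each piece of type 3 ends a block of $k+1$ pieces of total length at most $k\log2$. These blocks are disjoint.

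Adding up, the length is at most $n\log2+C$.
\end{proof}

\begin{proposition}\label{P:Mor}
Let $t=t_0\pm s\ge0$ for $0\le s\le S$. For a solution $\phi$ of \eqref{lin}, put $Q_S=\int_0^S\rho(t_0\pm S,r)\,dr$. Then the following estimates hold.
\begin{enumerate}
\item \emph{Morawetz estimate.}
\begin{equation}\label{M1}
\int_0^S\int_0^s\frac r{s^2}\Big(1-\frac rs\Big)\rho\,dr\,ds\lesssim Q_S.
\end{equation}
\item \emph{Logarithmic estimate.}
\begin{equation}\label{M2}
\int_1^\infty\frac1{t\log(t+3)}\int_0^{t/2}\rho\,dr\,dt\lesssim Q.
\end{equation}
\item \emph{Estimate in a timelike sector.} For $0<c<c'<1$,
\begin{equation}\label{M3}
\int_0^S\|\phi^*\gamma^0\phi\|_{L^2_x(cs\le r\le c's)}ds\lesssim_{c,c'}Q_S.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Time reversal exchanges $a$ and $b$ and conjugates $\mu$, so we consider the sign $+$. We claim that if $\zeta$ is bounded and locally Lipschitz on $0<r\le s$, with $\pr\zeta\ge|\pt\zeta|$, then
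\begin{equation}\label{M0}
\int_0^S\int_0^s\frac rs\,(\rho\,\pr\zeta+j\,\pt\zeta)\,dr\,ds\lesssim e^{2\|\zeta\|_\infty}Q_S.
\end{equation}
Let $\Omega=\{\varepsilon\le r\le s\le S\}$. Apply Lemma \ref{L:weight} with $V=\chi|\mu|$, where the cutoff $0\le\chi\le1$ equals $1$ on $\Omega$ and is supported in $\{s\ge r-\varepsilon\}$.

Consider a curve starting at $(s,r)\in\Omega$. Up to radius $s$, its length is at most $\log(s/r)+C$. Along the curve, $s-r$ decreases at the rate $1-\tau'$. So the curve meets the support of $V$ only on an initial stretch where $\int(1-|\tau'|)\le s$. By \eqref{piece}, the radii in $[2^is,2^{i+1}s]$ contribute $O(2^{-i/2})$. Hence
\[
r/s\lesssim w\le1\qquad\text{on }\Omega,
\]
uniformly in $\varepsilon$ and $S$. By \eqref{rhoj} and \eqref{eik},
\[
\pt(we^\zeta j)+\pr(we^\zeta\rho)\ge we^\zeta(\rho\,\pr\zeta+j\,\pt\zeta)\qquad\text{on }\Omega.
\]
Integrate over $\Omega$. The boundary terms on $s=S$ and on $s=r$ are each at most $e^{\|\zeta\|_\infty}Q_S$. The term on $r=\varepsilon$ is nonpositive. Letting $\varepsilon\to0$ proves \eqref{M0}.

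\smallskip
Proof of (i). Take $\zeta=r/s$.

\smallskip
Proof of (ii). Take $t_0=0$, $W=t+r+3$ and $\zeta=\max(\log r/\log W,-1)$. Where $rW>1$,
\[
-\Lb\zeta=\frac1{r\log W},\qquad L\zeta\ge\frac1{r\log W}\Big(1-\frac{2r}W\Big)\ge0.
\]
Since $\rho\,\pr\zeta+j\,\pt\zeta=|a|^2L\zeta-|b|^2\Lb\zeta$, \eqref{M0} bounds the part $1/t\le r\le t/2$ of \eqref{M2}. The part $r\le1/t$ is bounded by \eqref{shortLE}.

\smallskip
Proof of (iii). Let $\eta>0$ be small. For $s_0\le s\le(1+\eta)s_0$, the sector lies in the trapezoid of Lemma \ref{L:bil} with base $J=[cs_0/2,(1+c')s_0/2]$ at time $t_0+s_0$. Its contribution is $\lesssim\int_J\rho(t_0+s_0,r)\,dr$. Integrate against $ds_0/s_0$ over $(0,S)$ and use \eqref{M1}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Hartree}}\label{S:proof}

\subsection{Radiation of the charge}\label{S:rad}
In this subsection $v$ is any tame potential and $\psi$ is a solution of \eqref{lin} with $\langle x\rangle^\sigma\psi(0)\in L^2$. We may assume $0<\sigma\le\frac14$. Then $p(u)\lesssim u^{-2\sigma}$. For $u\ge1$, set
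\[
\tq(u)=u^{-\sigma}\Big(1+\sup_{0\le u'\le u}(u')^\sigma q(u')\Big).
\]
This function is bounded and nonincreasing, and it dominates both $q(u)$ and $u^{-\sigma}$.

\begin{lemma}
Let $1\le u\le R$. On every outgoing segment in $\{t\ge0,\ r\ge R,\ t-r\le u\}$,
\begin{equation}\label{tail}
\int|b|^2dr\lesssim(u/R)^\sigma\tq(u).
\end{equation}
\end{lemma}

\begin{proof}
Integrate $\Lb b=-\bar\mu a$ backwards from the segment to $t=0$. These incoming rays stay in $r\ge R$, so the data contribute $O(p(R)^{1/2})$ to the $L^2$ norm. Split the rays according to
\[
t-r\in[-1,1],\qquad t-r\in[-2U,-U],\qquad t-r\in[U,2U],
\]
with $U\ge1$ dyadic. The flux of $a$ on these parts is at most $Q$, $p(U)$ and $q(U)$ respectively. On the second part we also have $r\ge U$. By \eqref{ray} and \eqref{strip}, the $L^2$ norm of $b$ on the segment is bounded by a multiple of
\[
R^{-\sigma}+\sum_U\min(1,U/R)^{1/2}U^{-\sigma}+\sum_{U\le u}(U/R)^{1/2}q(U)^{1/2}.
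\]
Since $q(U)\le(u/U)^\sigma\tq(u)$, this is $\lesssim R^{-\sigma}+(u/R)^{1/2}\tq(u)^{1/2}$. Now use $\tq(u)\ge u^{-\sigma}$.
\end{proof}

Taking $u=R^{1/2}$, we see that the flux through any outgoing segment in $\{r\ge R\}$ is $\lesssim R^{-\sigma/2}+q(R^{1/2})$. Lemma \ref{L:bil}, applied to $O(1/c)$ trapezoids with $r_1=h=cT/2$ and $r_2=\infty$, gives
\begin{equation}\label{ext}
\int_0^{2T}\|f\|_{L^2_x(r\ge cT)}dt\lesssim_cT^{-\sigma/4}+q\big(\sqrt{cT/2}\big)^{1/2}\qquad(T\ge1,\ 0<c<1).
\end{equation}
Also, by \eqref{qid} and \eqref{tail}, for $K\ge4$, $u\ge1$ and $t=Ku$,
\begin{equation}\label{split}
q(u)\le\int_0^{t/K}\rho(t,r)\,dr+\int_{t/K}^{(1-1/K)t}\rho(t,r)\,dr+CK^{-\sigma}\tq(u).
\end{equation}

\begin{proposition}\label{P:rad}
We have $q(u)\to0$ as $u\to\infty$. Put $\varepsilon_T=T^{-1/2}+p(\sqrt T)+q(\sqrt T)$. Then, for $t\ge T\ge4$,
\begin{equation}\label{cauchy}
\|e^{t\D}\psi(t)-e^{T\D}\psi(T)\|_{L^2_x}\lesssim\varepsilon_T^{1/4},\qquad\|f(T)\|_{L^1_x}\lesssim\varepsilon_T^{1/2}.
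\end{equation}
Consequently, for a tame potential, every radial $L^2$ solution of \eqref{lin} scatters in $L^2$.
\end{proposition}

\begin{proof}
By \eqref{M2} and \eqref{M1}, the first two terms on the right of \eqref{split} are integrable against $du/(u\log(u+3))$. This measure is infinite. Hence $\lim q\lesssim K^{-\sigma}$ for every $K$, and $q\to0$.

Let $U=\sqrt T$. At time $T$, the charge outside $|T-r|\le U$ is at most $\varepsilon_T$. By \eqref{strip}, on the region $\{|t-r|\le U,\ r\ge T/2\}$ we have $\|\mu\|_{L^2}^2\lesssim\varepsilon_T$. Trace $b$ back across this region from time $T$ to the ray $t-r=-U$, and use \eqref{ray}. We get $\int|b(T,r)|^2dr\lesssim\varepsilon_T$. With \eqref{null}, this gives the bound for $f$.

Let $\alpha(t)$ be the function $u\mapsto a(t,t-u)$ in $L^2(-U,U)$. We have just shown that $\|\alpha(T)\|^2\ge Q-C\varepsilon_T$. By \eqref{ray},
\[
\|\alpha(t)-\alpha(T)\|\lesssim\varepsilon_T^{1/2}\qquad(t\ge T).
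\]
By conservation of charge, the rest of $\psi(t)$ has norm $O(\varepsilon_T^{1/4})$. The same two facts hold for the free solution $e^{-(t-T)\D}\psi(T)$, with the same $\alpha(T)$. Subtracting proves \eqref{cauchy}. The last assertion follows by density, since the flows are unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hartree}]
Combine Lemma \ref{L:Yuk} and Proposition \ref{P:rad}.
\end{proof}

In the same way, Lemma \ref{L:flux} gives the last assertion of Theorem \ref{thm:main}. From now on, $(\psi,v)$ is as in Theorem \ref{thm:main} and satisfies (i). The functions $q$ and $\tq$ always refer to $\psi$.

\subsection{The scalar field in the interior region}\label{S:int}

\begin{lemma}\label{L:theta}
For every $\eta>0$ there are a real radial $\theta\in C^\infty([0,\infty);H^\infty)$, $c_*\in(0,1)$ and $T_*$ such that, for $t\ge T_*$ and $0<R\le c_*t$,
\begin{equation}\label{theta}
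\|\theta\|_{L^\infty_x}+\|\nabla\theta\|_{L^2_x}+\|v-\pt\theta\|_{L^2_x(R\le r\le2R)}\le\eta.
\end{equation}
\end{lemma}

\begin{proof}
The function $z=\langle\nabla\rangle v+i\pt v$ is bounded in $L^2_x$ and solves $\pt z+i\langle\nabla\rangle z=if$. Let $P=\chi(|\nabla|)$ with $\chi\in C_c^\infty(0,\infty)$ real. Steps 1 and 2 show that, for some $c_*>0$ depending on $\chi$,
\begin{equation}\label{enss}
\sup_{0<R\le c_*t}\|Pz(t)\|_{L^2_x(R\le r\le2R)}\to0\qquad\text{as }t\to\infty.
\end{equation}

\textbf{Step 1.} Outgoing and incoming test waves. Choose $0<c_0<c_1<c_2<1$ with $c_0\le\kappa/\langle\kappa\rangle\le c_1$ on the support of $\chi$. Let $R\ge1$, and let $g$ be radial, of unit $L^2_x$ norm, and supported in $R\le r\le2R$. Recall that
\[
J_0(y)=e^{iy}n(y)+e^{-iy}\bar n(y),\qquad|n^{(k)}(y)|\lesssim y^{-1/2-k}\quad(y\gtrsim1).
\]
Set
\[
g_+(\kappa)=\int e^{-i\kappa r'}\bar n(\kappa r')g(r')r'dr',\qquad g_-(\kappa)=\int e^{i\kappa r'}n(\kappa r')g(r')r'dr',
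\]
\[
y_\pm(s,r)=\int\chi(\kappa)J_0(\kappa r)e^{-is\langle\kappa\rangle}g_\pm(\kappa)\,\kappa\,d\kappa.
\]
Then $y_\pm$ solve $\partial_sy+i\langle\nabla\rangle y=0$, and $y_+(0)+y_-(0)=Pg$. On the support of $\chi$, the symbol $\sqrt{r'}\,n(\kappa r')$ and its $\kappa$-derivatives are bounded. So Plancherel's theorem and the Sobolev inequality in $\kappa$ give $\|y_\pm\|_{L^2_x}\lesssim1$.

We claim that, for $\pm s\ge0$,
\begin{equation}\label{ns1}
|y_\pm(s,r)|\lesssim\langle s\rangle^{-2}\quad\text{unless}\quad\tfrac{c_0}2(R+|s|)\le r\le4R+c_2|s|,
\end{equation}
and that
\begin{equation}\label{ns2}
|y_\pm(-t,r)|\lesssim t^{-2}\quad\text{if }r\le c_0t/4\text{ and }R\le c_0t/8.
\end{equation}
For the inner region in \eqref{ns1}, and for \eqref{ns2}, write $J_0(\kappa r)=\frac1\pi\int_0^\pi e^{i\kappa r\cos\alpha}d\alpha$. The phase is then $\kappa r\cos\alpha\mp\kappa r'-s\langle\kappa\rangle$. For the outer region, use the decomposition of $J_0$, which replaces $\cos\alpha$ by $\pm1$. In each case the $\kappa$-derivative of the phase has size $\gtrsim R+|s|$, with $s=-t$ in \eqref{ns2}. The amplitude is $O(R^{1/2})$, so three integrations by parts prove both claims.

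To cover the shells with $R<1$, we also allow $g$ supported in $r\le2$. In that case we set $R=1$, $y_+(s)=e^{-is\langle\nabla\rangle}Pg$ and $y_-=0$. The same bounds hold.

\smallskip
\textbf{Step 2.} Proof of \eqref{enss}. Let $\Lambda=4/c_2$ and $c_*=\min(c_0/8,1/(4\Lambda))$, and let $R\le c_*t$. We first show that, uniformly in $R$ and $g$,
\begin{equation}\label{src}
\int_0^\infty|\langle f(t+s),y_+(s)\rangle|\,ds+\int_{-t}^0|\langle f(t+s),y_-(s)\rangle|\,ds\to0.
\end{equation}
The part outside the region in \eqref{ns1} tends to zero, because $\|f\|_{L^1_x}$ is bounded and tends to zero. With $s'=|s|+\Lambda R$, that region lies in the sector $\frac{c_0}{2\Lambda}s'\le r\le c_2s'$. There are three cases.
\begin{itemize}
\item For $s\ge0$, \eqref{M3} with vertex $t-\Lambda R$ gives $O(q(t/2))$.
\item For $-t/4\le s\le0$, \eqref{M3} for the backward cone with vertex $t+\Lambda R$ gives $O(q(t/4))$.
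\item For $-t\le s\le-t/4$, the region lies in $r\ge c_0t/8$, and \eqref{ext} applies.
\end{itemize}
This proves \eqref{src}.

Let $z_\ell$ be a weak limit of $e^{it_n\langle\nabla\rangle}z(t_n)$ along some sequence $t_n\to\infty$. We have $\frac d{ds}\langle z(t+s),y_\pm(s)\rangle=i\langle f(t+s),y_\pm(s)\rangle$. Hence \eqref{src} yields
\[
\langle z(t),Pg\rangle=\langle z_\ell,y_+(-t)\rangle+\langle z(0),y_-(-t)\rangle+o(1).
\]
By \eqref{ns2}, both pairings tend to zero uniformly. This proves \eqref{enss}.

\smallskip
\textbf{Step 3.} Conclusion. Let $P_\kappa$ be a smooth radial cutoff to frequencies $\lesssim\kappa$, with $\kappa$ small, and put $\theta=-P_\kappa\pt v$. Then $\|\theta\|_{L^\infty_x}+\|\nabla\theta\|_{L^2_x}\lesssim\kappa$. By \eqref{DKG},
\[
v-\pt\theta=(P_{1/\kappa}-P_\kappa)v+(1-P_{1/\kappa})v+P_\kappa\Delta v+P_\kappa f.
\]
The last three terms are $O(\kappa)$ in $L^2_x$, by (i) and $\|f\|_{L^1_x}\lesssim1$. The first term equals $\mathrm{Re}\,Pz$ for a suitable $\chi$. Choose $\kappa$ small and use \eqref{enss}.
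\end{proof}

\subsection{Local decay for the spinor}\label{S:LE}
The next lemma compares two scales of fixed ratio $K$.

\begin{lemma}\label{L:step}
Let $\epsilon\in(0,\frac18)$. There is $C_\epsilon$ with the following property. For every $K\ge2$ there are $c\in(0,\frac1{100K})$ and $T_0\ge2$ such that, for $t_0\ge T_0$, $0<R\le ct_0$ and every solution $\phi$ of \eqref{lin},
\begin{equation}\label{step}
\frac1R\int_{|t-t_0|\le KR}\int_R^{2R}\rho\,dr\,dt\le C_\epsilon K^\epsilon\M,
\end{equation}
where
\[
\M=\frac1{KR}\int_{|t-t_0|\le3KR}\int_0^{12KR}\Big(\frac{KR}r\Big)^{1/2}\rho\,dr\,dt.
\]
\end{lemma}

\begin{proof}
Implicit constants in this proof do not depend on $K$. Apply Lemma \ref{L:theta} with $\eta\le K^{-1}$, to be chosen small in terms of $K$. Take $c=c_*/(200K)$, and take $T_0\ge2T_*+2$ so large that $Kq(T_0/2)\le1$.

Replace $(\phi,v,\theta)$ by $(R\phi,Rv,\theta)(t_0+Rt,Rx)$. This preserves \eqref{lin}, $\|v\|_{L^2_x}$, the integrals $\int v_\tau^2r\,dr$, and the norms in \eqref{theta}. It reduces us to $R=1$, $t_0=0$. Put
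\[
\mathcal N(t)=\int_0^{12K}(K/r)^{1/2}\rho(t,r)\,dr,\qquad\text{so that}\qquad\M=K^{-1}\int_{-3K}^{3K}\mathcal N\,dt.
\]
For $|t|\le3K$, finite speed of propagation and dyadic summation of \eqref{theta} give
\begin{equation}\label{small}
\int_0^{6K}\rho\,dr\lesssim\M,\qquad\int_{|x|\le6K}\big(|v-\pt\theta|+|\nabla\theta|\big)|\phi|\,dx\lesssim\eta\,\mathcal N^{1/2}.
\end{equation}
Define
\[
H(t,r)=\int_0^re^{-i\theta}F\sqrt s\,ds=\frac1{2\pi}\int_{|x|<r}e^{-i\theta}\phi_1\,dx,\qquad Z=r^{-3/2}H.
\]

\textbf{Step 1.} Low frequencies. We claim that
\begin{equation}\label{Z}
\int_{-3K}^{3K}\sup_{R'\le r\le2R'}|Z|^2dt\lesssim\M,\qquad1\le R'\le K.
\end{equation}
Let $\phi^0$ be the free solution with data $\one_{r\le6K}\phi(0)$, and let $H^0=\frac1{2\pi}\int_{|x|<r}\phi_1^0\,dx$. Since $r^{-3}|H^0|^2\lesssim r^{-1}\int_{|x|<r}|\phi^0|^2dx$, the bound \eqref{Z} for $r^{-3/2}H^0$ follows from \eqref{freeLE}. It remains to compare $H$ and $H^0$.

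Fix $|t_*|\le3K$ and $1\le r_*\le2K$. Choose $\xi\in C_c^\infty(|x|<3K)$ with $\|\xi-\one_{|x|<r_*}\|_{L^2_x}\le K^{-1}$ and with derivatives bounded in terms of $K$. Let $\Phi$ be the free solution with $\Phi(t_*)=(\xi,0)$. Between the times $0$ and $t_*$, it is supported in $r\le6K$ and bounded by $C(K)$ in $W^{1,\infty}_x$. Integrating by parts,
\[
\frac d{dt}\langle e^{-i\theta\gamma^0}\phi,\Phi\rangle=\langle i(v-\pt\theta)\gamma^0e^{-i\theta\gamma^0}\phi,\Phi\rangle+\big\langle\phi,\D(e^{i\theta\gamma^0}\Phi)-e^{i\theta\gamma^0}\D\Phi\big\rangle.
\]
The second entry of the last pairing is $O(|\theta||\nabla\Phi|+|\nabla\theta||\Phi|)$. By \eqref{small}, the right side is at most $C(K)\eta\,\mathcal N^{1/2}$ in modulus. Since $\langle\phi^0,\Phi\rangle$ is constant,
\[
|H-H^0|(t_*,r_*)\lesssim\big(K^{-1}+C(K)\eta\big)\M^{1/2}.
\]
We fix $\eta$ with $C(K)\eta\le K^{-1}$, and \eqref{Z} follows.

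\smallskip
\textbf{Step 2.} Removing the term $1/(2r)$. By \eqref{FG},
\[
\pr H=\sqrt re^{-i\theta}F,\qquad\pt H=-\sqrt re^{-i\theta}G+I,
\]
where
\[
I=i\int_0^re^{-i\theta}\big((v-\pt\theta)F-G\,\pr\theta\big)\sqrt s\,ds.
\]
By \eqref{small}, $|I|\lesssim\eta\,\mathcal N^{1/2}$ for $r\le2K$. We compute
\[
LZ=\frac{\sqrt2e^{-i\theta}b}r-\frac{3Z}{2r}+\frac I{r^{3/2}},\qquad
\Lb Z=-\frac{\sqrt2e^{-i\theta}a}r+\frac{3Z}{2r}+\frac I{r^{3/2}}.
\]
Hence $\tilde a=a-Z/(2\sqrt2)$ and $\tilde b=b-Z/(2\sqrt2)$ satisfy
\[
L\tilde a=iv\tilde b+E_1,\qquad\Lb\tilde b=iv\tilde a+E_2,
\]
where $E=(E_1,E_2)$ obeys
\[
|E|\lesssim(|v|+r^{-1})|Z|+\eta r^{-1}\rho^{1/2}+r^{-3/2}|I|.
\]
We use \eqref{Z} and $\|v\|_{L^2_x}\lesssim1$ on each dyadic shell, together with $\eta\le K^{-1}$. This gives
\begin{equation}\label{E}
\int_{-3K}^{3K}\int_1^{2K}r|E|^2dr\,dt\lesssim\M\log K.
\end{equation}

\textbf{Step 3.} The weighted estimate. Apply Lemma \ref{L:weight} with $V=\chi|v|$. Here the cutoff $0\le\chi\le1$ equals $1$ on $\Omega=[-3K,3K]\times[1,2K]$ and is supported in $r\le3K$.

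Up to radius $3K$, a curve starting at $(t,r)\in\Omega$ lies in the diamond with base $[r,6K]$ at time $t$. By \eqref{vflux}, in the original variables, the integral of $v_\tau^2r$ along it is $\lesssim1+Kq(T_0/2)\lesssim1$. By the Cauchy--Schwarz inequality,
\[
0\le d\le C\sqrt{\log K}\qquad\text{on }\Omega.
\]
Let $\tilde\rho=|\tilde a|^2+|\tilde b|^2$, $\tilde j=|\tilde a|^2-|\tilde b|^2$ and $\tilde w=r^{\epsilon/2}e^{-d}$. We have $\pt\tilde j+\pr\tilde\rho\ge-4|v||\tilde a||\tilde b|-2\tilde\rho^{1/2}|E|$. By \eqref{eik},
\[
\pt(\tilde w\tilde j)+\pr(\tilde w\tilde\rho)\ge\tilde w\Big(\frac\epsilon{2r}\tilde\rho-2\tilde\rho^{1/2}|E|\Big)\ge-\frac2\epsilon\,\tilde w\,r|E|^2.
\]
For $r_0\in[1,2]$ and $r_1\in[K,2K]$, integrate over $\{r_0\le r\le r_1,\ |t|\le K+r-r_0\}$. The null boundary terms have the favorable sign, because $|\tilde j|\le\tilde\rho$. With \eqref{E} we obtain
\[
\int_{-K}^K\tilde\rho(t,r_0)\,dt\lesssim_\epsilon K^{\epsilon/2}e^{C\sqrt{\log K}}\Big(\int_{-3K}^{3K}\tilde\rho(t,r_1)\,dt+\M\log K\Big).
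\]
Average in $r_0$ and $r_1$, and pass between $\tilde\rho$ and $\rho$ by \eqref{Z}. Since $e^{C\sqrt{\log K}}\log K\lesssim_\epsilon K^{\epsilon/2}$, this proves \eqref{step}.
\end{proof}

\begin{proposition}\label{P:LE}
The following estimates hold.
\begin{enumerate}
\item \emph{Local decay.} For $\epsilon\in(0,\frac18)$, $T\ge1$ and every solution $\phi$ of \eqref{lin},
\begin{equation}\label{LE}
\int_T^{2T}\int_0^{t/2}\Big(\frac rt\Big)^{2\epsilon}\frac\rho r\,dr\,dt\lesssim_\epsilon\|\phi\|_{L^2_x}^2.
\end{equation}
For $\phi=\psi$, the right side can be replaced by $\tq(T)$.
\item \emph{Decay of the interior charge.} There is $\delta_0>0$ with $\tq(u)\lesssim u^{-\delta_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Proof of (i). Let $\chi_T(t)=\min(t/T,T/t)^3$ and
\[
X=\int_1^\infty\chi_T(t)\int_0^{t/2}\Big(\frac rt\Big)^{2\epsilon}\frac\rho r\,dr\,dt.
\]
This is finite by \eqref{shortLE}. Multiply \eqref{step} by $\chi_T(t_0)(R/t_0)^{2\epsilon}(KR)^{-1}$, sum over dyadic $R\le ct_0$, and integrate over $t_0\ge T_0$. The left side controls the part $X'$ of $X$ where $t\ge2T_0$ and $r\le ct/2$. On the right side we use
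\[
K^\epsilon\sum_{R:\,12KR\ge r}R^{2\epsilon}(KR)^{-1/2}r^{-1/2}\lesssim K^{-\epsilon}r^{2\epsilon-1}.
\]
Thus $X'\lesssim_\epsilon K^{-\epsilon}X$. Fix $K$ so large that $X'\le X/2$. Then, using \eqref{shortLE} for $t\le2T_0$,
\[
X\le2(X-X')\lesssim_\epsilon T^{-3}\|\phi\|_{L^2_x}^2+\int_1^\infty\frac{\chi_T(t)}t\int_0^{t/2}\rho\,dr\,dt.
\]
This is $\lesssim\|\phi\|^2_{L^2_x}$. For $\phi=\psi$, the inner integral is at most $q(t/2)\le\max(1,2T/t)^\sigma\tq(T)$, and $T^{-3}\le\tq(T)$.

\smallskip
Proof of (ii). Let $u_0\ge1$, and let $\Lambda\ge4$ be a power of $2$. Average \eqref{split} over $2u_0\le u\le\Lambda u_0$ with respect to $du/u$.

By (i) with $\epsilon=\frac1{16}$, the first term contributes $O(K^{-7/8}\tq(u_0))$. For the second term, use \eqref{M1} with vertex $u_0$. The weight there is at least $1/(2K^2t)$ on the relevant region, so this term contributes $O(K^2q(u_0)/\log\Lambda)$. Hence
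\[
q(\Lambda u_0)\lesssim\big(K^{-\sigma}+K^2/\log\Lambda\big)\tq(u_0).
\]
Choose $K$, and then $\Lambda$, so that $q(\Lambda u_0)\le\frac14\tq(u_0)$ and $\Lambda^{-\sigma}\le\frac14$. By the definition of $\tq$,
\[
\tq(\Lambda^2u_0)\le\Lambda^{-\sigma}\tq(\Lambda u_0)+q(\Lambda u_0)\le\tfrac12\tq(u_0).
\]
Iterating proves (ii).
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{S:end}
The implication (iii)$\Rightarrow$(ii) is immediate. The energy
\[
\langle-i\D\psi,\psi\rangle-\int vf\,dx+\frac12\|(v,\pt v)\|^2_{H^1\times L^2}
\]
is conserved, and $|\int vf\,dx|\lesssim\|v\|_{L^2_x}\|\psi\|^2_{H^{1/2}}$. Hence (ii)$\Rightarrow$(i). We now assume (i) and prove (iii).

\smallskip
\textbf{Step 1.} A crude bound. On unit time intervals we have the Strichartz estimate $\|e^{-t\D}g\|_{L^4_tL^\infty_x}\lesssim\|g\|_{H^{4/5}}$, see \cite{GV}. We also have the product estimate $\|v\psi\|_{H^{4/5}}\lesssim\|v\|_{H^1}\|\psi\|_{H^{7/8}}$. Put $N(t)=1+\sup_{[0,t]}\|\psi\|_{H^1}$. Duhamel's formula and interpolation with the charge give
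\[
\|\psi\|_{L^4(I;L^\infty_x)}\lesssim N(t)^{7/8}\qquad\text{for }I\subset[0,t],\ |I|\le1.
\]
Since $\frac d{dt}\|\nabla\psi\|_{L^2_x}\lesssim\|\nabla v\|_{L^2_x}\|\psi\|_{L^\infty_x}$, we get $N(t)\lesssim\langle t\rangle N(t)^{7/8}$. Therefore $N(t)\lesssim\langle t\rangle^8$, and $\|\psi\|_{L^2([T,2T];L^\infty_x)}\lesssim T^{15/2}$ for $T\ge1$.

\smallskip
\textbf{Step 2.} The bilinear estimate. We claim that there is $\delta_1>0$ such that, for $T\ge2$ and every solution $\phi$ of \eqref{lin},
\begin{equation}\label{final}
\int_T^{2T}\|\phi^*\gamma^0\psi\|_{L^2_x}dt\lesssim\|\phi\|_{L^2_x},\qquad\int_T^{2T}\|f\|_{L^2_x}dt\lesssim T^{-\delta_1}.
\end{equation}
In the region $r\ge T/12$, the first bound follows from Lemma \ref{L:bil}. The second follows there from \eqref{ext} and Proposition \ref{P:LE} (ii).

For $T^{-20}\le R\le T/12$, apply Lemma \ref{L:bil} with base $[R/2,5R/2]$ and $h=R/2$. Average over the base time $t_0\in[T-R/2,2T]$. By Proposition \ref{P:LE},
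\begin{align*}
\int_T^{2T}\|\phi^*\gamma^0\psi\|_{L^2_x(R\le r\le2R)}dt&\lesssim\frac1R\int\sqrt{m_\phi m_\psi}\,dt_0\\
&\lesssim_\epsilon(T/R)^{2\epsilon}\,T^{-\delta_0/2}\|\phi\|_{L^2_x}.
\end{align*}
For small $\epsilon$, the sum over dyadic $R$ is $O(T^{-\delta_0/4}\|\phi\|_{L^2_x})$.

Finally, by \eqref{shortLE} and Step 1, the region $r\le2T^{-20}$ contributes
\[
\lesssim(T\cdot T^{-20})^{1/2}\,T^{15/2}\|\phi\|_{L^2_x}=T^{-2}\|\phi\|_{L^2_x}.
\]
This proves both bounds in \eqref{final}.

\smallskip
\textbf{Step 3.} Scattering of $v$. By \eqref{final}, $\int_t^\infty\|f\|_{L^2_x}ds\lesssim\langle t\rangle^{-\delta_1}$. Duhamel's formula gives a free Klein-Gordon wave $v_\ell$ with
\[
\|(v-v_\ell,\pt v-\pt v_\ell)(t)\|_{H^1\times L^2}\lesssim\langle t\rangle^{-\delta_1}.
\]

\textbf{Step 4.} Scattering of $\psi$. For every solution $\phi$ of \eqref{lin},
\[
\frac d{dt}\langle\pt\psi,\phi\rangle=\langle i(\pt v)\gamma^0\psi,\phi\rangle.
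\]
Fix $t$ and choose $\phi$ with $\phi(t)=\pt\psi(t)$. By (i) and \eqref{final}, $\|\pt\psi(t)\|_{L^2_x}\lesssim\log(2+t)$. Since $\|v\psi\|_{L^2_x}\lesssim\|\psi\|_{H^1}^{1/2}$, the equation gives $\|\psi(t)\|_{H^1}\lesssim\log(2+t)$.

By Proposition \ref{P:LE} (ii), the quantity $\varepsilon_T$ in \eqref{cauchy} decays like a power of $T$. Interpolating between $L^2$ and $H^1$, we find $\delta_2>0$ such that
\[
\|e^{t\D}\psi(t)-e^{T\D}\psi(T)\|_{H^{1/2}}\lesssim T^{-\delta_2},\qquad T\le t\le2T.
\]
Summing over dyadic $T$ shows that $e^{t\D}\psi(t)$ converges in $H^{1/2}$ at the rate $\langle t\rangle^{-\delta_2}$. Together with Step 3, this proves (iii) with $\delta=\min(\delta_1,\delta_2)$. \qed

\begin{thebibliography}{99}
\bibitem{Agmon} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976).
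\bibitem{Alinhac} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).
\bibitem{BB} I. Bejenaru and V. Borges, Global well-posedness and scattering for the massive Dirac-Klein-Gordon system in two dimensions, arXiv:2501.03963.
\bibitem{Bou} N. Bournaveas, A new proof of global existence for the Dirac Klein-Gordon equations in one space dimension, J. Funct. Anal. 173 (2000).
\bibitem{CDLZ} Y. Cai, S. Dong, K. Li and J. Zhao, Large data global existence for coupled massive-massless wave-type systems, arXiv:2406.05762.
\bibitem{CH} T. Candy and S. Herr, Conditional large data scattering results for the Dirac-Klein-Gordon system, arXiv:1709.09556.
\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, Global existence and scattering of large solutions of the cubic Dirac equation, arXiv:2611.27672.
\bibitem{CG} J. Chadam and R. Glassey, On certain global solutions of the Cauchy problem for the (classical) coupled Klein-Gordon-Dirac equations in one and three space dimensions, Arch. Rational Mech. Anal. 54 (1974).
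\bibitem{CHL} Y. Cho, S. Hong and K. Lee, Conditional large-data global well-posedness of Dirac equation with Hartree-type nonlinearity, arXiv:2203.16938.
\bibitem{CL} Y. Cho and K. Lee, Small data scattering of Dirac equations with Yukawa type potentials in $L^2_x(\R^2)$, arXiv:2107.11932.
\bibitem{DLMY} S. Dong, K. Li, Y. Ma and X. Yuan, Global behavior of small data solutions for the 2D Dirac--Klein-Gordon equations, arXiv:2205.12000.
\bibitem{DW} S. Dong and Z. Wyatt, Hidden structure and sharp asymptotics for the Dirac--Klein-Gordon system in two space dimensions, arXiv:2105.13780.
\bibitem{DKM} T. Duyckaerts, C. Kenig and F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, Camb. J. Math. 1 (2013).
\bibitem{Enss} V. Enss, Asymptotic completeness for quantum mechanical potential scattering I, Comm. Math. Phys. 61 (1978).
\bibitem{GS} V. Georgiev and B. Shakarov, Global $H^s$, $s>0$ large data solutions of 2D Dirac equation with Hartree type interaction, arXiv:2005.06853.
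\bibitem{GV} J. Ginibre and G. Velo, Generalized Strichartz inequalities for the wave equation, J. Funct. Anal. 133 (1995).
\bibitem{GP} A. Gr\"unrock and H. Pecher, Global solutions for the Dirac-Klein-Gordon system in two space dimensions, arXiv:0903.3189.
\bibitem{HMM} S. Herr, C. Maul\'en and C. Mu\~noz, Decay of solutions of nonlinear Dirac equations: the 2D case, arXiv:2602.00599.
\bibitem{KM} C. Kenig and F. Merle, Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications, Amer. J. Math. 133 (2011).
\bibitem{MST} J. Metcalfe, J. Sterbenz and D. Tataru, Local energy decay for scalar fields on time dependent non-trapping backgrounds, Amer. J. Math. 142 (2020).
\bibitem{Tao} T. Tao, On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation, Dyn. Partial Differ. Equ. 1 (2004).
\bibitem{Zhang} Q. Zhang, Global stability of the Dirac-Klein-Gordon system in two and three space dimensions, arXiv:2303.08278.
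\bibitem{Large} \emph{Global behavior of the 2D Dirac-Klein-Gordon system with a class of large initial data}, as cited in V. Borges, arXiv:2611.18854.
\end{thebibliography}

\end{document}
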